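\documentclass[11pt, reqno]{amsart}
\usepackage[margin=90pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Affine isoperimetric inequalities for random points]{Affine isoperimetric inequalities for random points:\\ undecidability and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
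We consider the probability that independent uniform points of a convex body in $\R^d$ form a configuration of a prescribed combinatorial type. For every fixed $d \geq 2$ we show that no algorithm decides whether such a probability is minimized by ellipsoids. We then determine the optimal constants in inequalities between rational combinations of these probabilities. Already for a fixed number of points they are exactly the upper semicomputable real numbers. Hence these probabilities satisfy no finite complete system of polynomial inequalities. It also follows that linear inequalities between order type densities of finite point sets are undecidable, and that Artin's theorem fails in the flag algebra of order types.
\end{abstract}

\maketitle

\section{Introduction}
Fix $d \geq 2$ and let $\chi(x_0,\dots,x_d) \in \{-1,0,1\}$ be the orientation of $d+1$ points in $\R^d$. A \emph{pattern of size $k$} is a function $\varphi \colon (\R^d)^k \to \Q$ which depends only on the orientations of the $(d+1)$-tuples of its arguments. It is specified by a finite table, and we call it an \emph{event} if its values lie in $\{0,1\}$. Let $\M$ be the set of Borel probability measures on $\R^d$ which vanish on hyperplanes. Each pattern defines a \emph{Sylvester functional}
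\[ F(\mu) = \int \varphi \, d\mu^k \qquad (\mu \in \M). \]
For a convex body $C$ with uniform distribution $\mu_C$ we write $F(C)=F(\mu_C)$. This number is invariant under orientation preserving affine maps.

Examples are the probability that $k$ random points are in convex position, the expected face numbers of a random polytope and the moments of its relative volume. Sylvester's four point problem asks for the extrema of the first example when $d=2$ and $k=4$. Blaschke \cite{Blaschke17} showed that ellipses and triangles are extremal, and the case $k=5$ was settled a century later \cite{MarckertRahmani}. Groemer \cite{Groemer} proved that ellipsoids minimize the moments of the relative volume in every dimension. If all of $\M$ is allowed, the four point problem becomes the determination of the rectilinear crossing constant \cite{ScheinermanWilf}. General extremal problems over $\M$ are studied with flag algebras in the theory of limits of order types \cite{Goaoc,Razborov}.

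These results concern individual functionals, and one may ask for a general method. Can an algorithm tell whether a given inequality between Sylvester functionals holds, or at least whether ellipsoids are extremal for a given event? Do the functionals of a given size satisfy a finite \emph{complete system of inequalities}, that is, one which describes all their possible values? The search for complete systems goes back to Blaschke \cite{Blaschke16} and Santal\'o \cite{Santalo}, who considered metric functionals such as volume and surface area. We answer both questions in the negative, in every dimension $d \geq 2$.

\subsection*{Main results}
Theorem \ref{thm:undecidable} states that it is undecidable whether ellipsoids minimize the probability of a given event. The difficulty is local. In our instances the inequality either holds on all of $\M$ or fails for smooth convex bodies arbitrarily close to the ball.

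Theorem \ref{thm:constants} gives a size $k=k(d)$ for which the best constants $c$ in inequalities $F \geq cG$ are precisely the upper semicomputable reals. So undecidability occurs within a single one-parameter family (Corollary \ref{cor:family}), and the joint range of the functionals of size $k$ is not semialgebraic (Corollary \ref{cor:diagram}).

Section \ref{sec:ordertypes} treats finite point sets. We show that linear inequalities between the densities of $k$-point order types are undecidable, and that some valid ones have no sum of squares certificate, even with a denominator (Theorem \ref{thm:ordertypes}).

The size $k(d)$ is very large. Our results say nothing about particular small cases, such as the value of the rectilinear crossing constant.

\subsection*{Related work and comparison with graph densities}
Hatami and Norine \cite{HatamiNorine} proved that linear inequalities between graph densities are undecidable, answering questions of Lov\'asz and Razborov. They also deduced that Artin's theorem has no analog for graphs, and we follow this deduction in Section \ref{sec:ordertypes}. Blekherman, Raymond and Wei \cite{BRW} treated weighted graphs by means of power sums of eigenvalues of auxiliary matrices, a device which we also use. Undecidability for symmetric functions was shown in \cite{ABDR} for several groups of variables and by Debus and Schabert \cite{DebusSchabert} for one group. The latter paper also reports an independent proof by Jin for non-homogeneous functions. We use the theorem of \cite{DebusSchabert} in Section \ref{sec:undecidability} and adapt its rounding argument in Section \ref{sec:constants}. We know of no earlier treatment of the decision problem for convex bodies or for order type densities.

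In the graph setting, counterexamples are assembled from many separate pieces with freely chosen weights. This is impossible for the uniform distribution on a convex body, where only the boundary can be varied. The new ingredient here is a kernel, defined by orientations alone, which vanishes for ellipsoids and whose spectrum can be approximately prescribed, up to scale, by one small bump on the sphere.

\subsection*{Notation}
We write $\B$ for the Euclidean unit ball, $|C|$ for volume and $[x_0,\dots,x_d]$ for the signed volume of a simplex. Let $\N_0=\{0,1,2,\dots\}$ and $\Lambda=\Q[p_2,p_3,\dots]$, graded by $\deg p_r=r$. We evaluate $\Phi \in \Lambda$ at a real vector $\lambda$ of any finite length through $p_r(\lambda)=\sum_i \lambda_i^r$. We call $\Phi$ \emph{nonnegative} if all these values are nonnegative.

A \emph{rooted functional} is a function $\int \varphi(y_1,\dots,y_m,x)\, d\mu^k(x)$ of $\mu$ and the \emph{roots} $y_1,\dots,y_m$, where $\varphi$ is a pattern of size $m+k$. We suppress $\mu$ in the notation. Rooted functionals are closed under rational linear combinations, products, identification of roots and integration of a root against $\mu$. For a product one uses disjoint sets of integration variables. All these operations are computable on the level of patterns.

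\section{Undecidability}\label{sec:undecidability}
We reduce from the following result.

\begin{remark}\label{rem:DS}
By \cite[Theorem 2.2]{DebusSchabert}, no algorithm decides whether a homogeneous element of $\Q[p_2,p_4,\dots,p_{46}]$ is nonnegative.
\end{remark}

\begin{theorem}\label{thm:undecidable}
For every fixed $d \geq 2$, no algorithm solves the following problem.
\begin{enumerate}
\item[] Instance: An event, with associated Sylvester functional $F$.
\item[] Question: Is $F(C) \geq F(\B)$ for all convex bodies $C \subset \R^d$?
\end{enumerate}
This remains true under the promise that the inequality either holds for all $\mu \in \M$ or fails along a sequence of smooth convex bodies whose boundaries converge to the unit sphere in $C^\infty$.
\end{theorem}

The geometric content of the theorem is the next statement.

\begin{proposition}\label{prop:transfer}
From a homogeneous $\Phi \in \Lambda$ of degree $m>0$ one can compute a Sylvester functional $F_\Phi$. It depends linearly on $\Phi$, its size depends only on $d$ and $m$, and it has the following properties.
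\begin{enumerate}
\item[(a)] $F_\Phi(\B)=0$.
\item[(b)] If $\Phi$ is nonnegative, then $F_\Phi \geq 0$ on $\M$.
\item[(c)] If $\Phi(\lambda)<0$ for a vector $\lambda$ with positive entries, then $F_\Phi<0$ along a sequence of smooth convex bodies whose boundaries converge to the unit sphere in $C^\infty$.
\end{enumerate}
\end{proposition}

\subsection{Strategy of the proof of Theorem \ref{thm:undecidable}}
We use $d-1$ random points as roots. They span an axis of codimension two, and orientations detect the cyclic order of further points around this axis. We construct a symmetric kernel $K$ depending on the roots, evaluate $\Phi$ at its eigenvalues and average over the roots. Property (b) then holds automatically.

The kernel is built from a function $H$ which measures how far the boundary of $C$ is from its ellipsoid of inertia. If $C$ is a ball with a small radial bump, then $H$ is concentrated in the narrow wedge from the axis to the bump. After rescaling, its profile is the same function $f$ for almost every axis, and $f$ can be any odd test function (Lemmas \ref{lem:radon} and \ref{lem:profile}). The kernel then reduces to a one-dimensional model, whose spectrum we control through $f$ (Lemma \ref{lem:spectrum}).

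\subsection{A kernel which vanishes on ellipsoids}\label{sub:kernel}
A point lies in the interior of a nondegenerate simplex if and only if substituting it for any one vertex preserves the orientation. Hence
\[ \Delta(x_0,\dots,x_d) := \chi(x_0,\dots,x_d)\, \mu(\conv\{x_0,\dots,x_d\}) \]
is a rooted functional. So are
\[ B(z,z') := \int \Delta(z,u)\Delta(z',u)\, d\mu^d(u), \qquad \beta := \int B \, d\mu^2, \qquad Q(z) := (d+3)\beta-B(z,z). \]

Now let $o=(o_1,\dots,o_{d-1})$ be further roots, which we also suppress. Almost surely they span an affine subspace $L$ of codimension two, the \emph{axis}. We measure angles around $L$ in such a way that $\chi(o,x,y)>0$ exactly when the angle from $x$ to $y$ lies in $(0,\pi)$. Three points in general position are in positive cyclic order if and only if at least two of the three consecutive angles are smaller than $\pi$. Therefore
\[ s(x,z) := \mu\{ y \mid \chi(o,x,y)+\chi(o,y,z)+\chi(o,z,x)>0 \} \]
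is, for almost all $x$ and $z$, the measure of the wedge swept out by turning from $x$ to $z$. We define
\begin{align*}
V(z) &:= \int \Delta(o,z,u)^2 \, d\mu(u), \\
W(z) &:= V(z)\bigl( (d+2)Q(z)-2B(z,z)+2B(z,o_1) \bigr), \\
H(x) &:= \int s(x,z) W(z) \, d\mu(z), \\
M_\pm(x) &:= \int \one[\pm\chi(o,x,z)>0]\, H(z)^4 \, d\mu(z),
\end{align*}
and finally
\begin{equation}\label{eq:K}
K(x,y) := H(x)H(y) \cdot \begin{cases} M_-(x)M_+(y)^2 & \text{if } \chi(o,x,y)>0,\\ M_-(y)M_+(x)^2 & \text{if } \chi(o,x,y)<0, \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
For $r \geq 2$ and $\Phi \in \Lambda$ we set
\begin{equation}\label{eq:F}
\pi_r(o) := \int K(x_1,x_2)K(x_2,x_3)\cdots K(x_r,x_1) \, d\mu^r, \qquad
F_\Phi := \int \Phi(\pi_2,\pi_3,\dots) \, d\mu^{d-1}(o),
\end{equation}
where $\pi_r$ is substituted for $p_r$. All these expressions are rooted functionals, and $F_\Phi$ is a Sylvester functional.

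Suppose that $\mu=\mu_C$ and that all roots lie in $C$. By convexity, $\Delta(x_0,\dots,x_d)=[x_0,\dots,x_d]/|C|$. Thus $B$, $Q$, $V$ and $W$ agree on $C$ with polynomials, and we use the same letters for these polynomials on all of $\R^d$. The polynomial $B$ is symmetric and affine in each argument. For fixed $|C|$, the coefficients of $B$ and $Q$ are polynomials in the moments of $\mu_C$ of order at most two. Since $B$ is affine in each argument, we have
\begin{equation}\label{eq:W}
W(z)=V(z)\bigl( (d+2)Q(z)+\langle z-o_1,\nabla Q(z)\rangle \bigr).
\end{equation}
The affine function $z \mapsto [o,z,u]$ vanishes on $L$. So $V$ is a quadratic form in $z-o_1$, and for $\frac12 \B \subset C \subset 2\B$ we have, uniformly in $o$,
\begin{equation}\label{eq:V}
V(z)=O(\dist(z,L)^2), \qquad \nabla V(z)=O(\dist(z,L)).
\end{equation}

Expanding the two determinants shows that $B(z,z')$ is a positive multiple of $(1,z)\Sigma^{-1}(1,z')^T$, where $\Sigma$ is the second moment matrix of the vector $(1,u)$ under $\mu_C$. For the ball, $\Sigma=\operatorname{diag}(1,\frac1{d+2},\dots,\frac1{d+2})$. In this case $B(z,z')=\beta_0(1+(d+2)\langle z,z'\rangle)$ with $\beta=\beta_0>0$, and $Q$ equals
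\[ Q_0(z):=(d+2)\beta_0(1-\|z\|^2). \]
For a general body $C$, let $W_0$ be the right-hand side of \eqref{eq:W} with $Q$ replaced by $Q_0$ and $V$ unchanged. The next lemma is Stokes' formula for a vector field that vanishes on the boundary. Identities of this kind are used to recover algebraic domains from their moments \cite{LasserrePutinar}.

\begin{lemma}\label{lem:vanish}
For every convex body $C$, all affinely independent roots $o_1,\dots,o_{d-1} \in C$ and every $x$ we have $\int_\B s(x,z)W_0(z)\, dz=0$. In particular, $H=0$ if $C=\B$.
\end{lemma}
\begin{proof}
Use polar coordinates $z=o_1+tv$. The factor $s(x,z)$ does not depend on $t>0$, and
\[ t^{d-1}W_0(o_1+tv)=V(o_1+v)\,\frac{d}{dt}\bigl( t^{d+2}Q_0(o_1+tv) \bigr). \]
If the ray meets $\B$, it does so in an interval, and at each endpoint either $t=0$ or $Q_0=0$. So the integral along every ray is zero.
\end{proof}

\subsection{Prescribing the spectrum of a model kernel}
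For a bounded measurable $f \colon \R \to \R$ with compact support put
\[ \Gamma_f(\sigma,\tau):=\Bigl( \int_{-\infty}^{\min(\sigma,\tau)} f^4 \Bigr)\Bigl( \int_{\max(\sigma,\tau)}^\infty f^4 \Bigr)^2, \qquad
t_r(f):=\int_{\R^r} \prod_{i=1}^r \Gamma_f(\tau_i,\tau_{i+1})f(\tau_i)^2 \, d\tau, \]
where $\tau_{r+1}=\tau_1$. The kernel $\Gamma_f$ is modelled on the Green function of a string with beads \cite{GantmacherKrein}, with $f^4$ in the role of length and $f^2$ in the role of mass. For odd $f$ every bead has a mirror image, and the square in $\Gamma_f$ serves to suppress it.

\begin{lemma}\label{lem:spectrum}
For $\lambda \in \R_{>0}^n$ there is a sequence of odd functions $f \in C_c^\infty(\R)$ along which $t_r(f) \to p_r(\lambda)$ for all $r \geq 2$.
\end{lemma}
\begin{proof}
Each $t_r$ is continuous for the norm of $L^2 \cap L^4$, so it suffices to use odd step functions. Let $0<\rho<\frac12$, and set $\xi_i=\rho^{n+1-i}$ and $m_i=\lambda_i/\xi_i$ for $1 \leq i \leq n$. Put $\xi_0=0$ and $\xi_{n+1}=\frac12$. For $T>0$ take adjacent intervals $I_1,J_1,\dots,I_n,J_n,I_{n+1}$, ordered from left to right and ending at $0$, of lengths
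\[ |I_i|=(\xi_i-\xi_{i-1})T^{-4}, \qquad |J_i|=m_iT^2. \]
Let $f$ be the odd function which equals $T$ on each $I_i$, equals $1/T$ on each $J_i$ and vanishes to the left of $I_1$.

Let $T \to \infty$. The measure $f^2d\tau$ gives mass $m_i$ to each of $\pm J_i$, and its remaining mass tends to zero. The function $\int_{-\infty}^\tau f^4$ tends uniformly to $\xi_i$ on $J_i$ and to $1-\xi_i$ on $-J_i$, and $\int_\R f^4 \to 1$. Hence $t_r(f) \to \operatorname{tr} A^r$, where $A$ is the following matrix. It is indexed by the $2n$ points $\xi_i$ and $1-\xi_i$, which carry the masses $m(\xi_i)=m(1-\xi_i)=m_i$, and
\[ A(\xi,\xi')=\sqrt{m(\xi)m(\xi')}\, \min(\xi,\xi')\bigl(1-\max(\xi,\xi')\bigr)^2. \]
We have $A(\xi_i,\xi_i)=\lambda_i(1-\xi_i)^2$. After division by $\sqrt{\lambda_i\lambda_j}$, the entries
\[ A(\xi_i,\xi_j) \ \ (i<j), \qquad A(\xi_i,1-\xi_j), \qquad A(1-\xi_i,1-\xi_j) \ \ (i \leq j) \]
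are at most $(\xi_i/\xi_j)^{1/2}$, $\xi_i^{1/2}\xi_j^{3/2}$ and $\xi_i$, respectively. Thus $A \to \operatorname{diag}(\lambda_1,\dots,\lambda_n,0,\dots,0)$ as $\rho \to 0$. A diagonal sequence has the required property.
\end{proof}

\subsection{Perturbations of the ball}
Throughout this subsection we fix an odd function $f \in C_c^\infty(\R)$. We need a standard fact about the Radon transform.

\begin{lemma}\label{lem:radon}
There is $h \in C_c^\infty(\R^{d-1})$ with $\int_{\langle \omega,y\rangle<\tau}h(y)\,dy=f(\tau)$ for all unit vectors $\omega$ and all $\tau \in \R$. In particular, $\int h=0$.
\end{lemma}
\begin{proof}
The function $g=f'$ is even and supported in some interval $[-T,T]$. Its Fourier transform $\hat g$ is even and entire, so $\zeta \mapsto \hat g\bigl((\sum_i \zeta_i^2)^{1/2}\bigr)$ is entire on $\mathbb{C}^{d-1}$. It is bounded by $\|g\|_1\exp(T\|\operatorname{Im}\zeta\|)$, because $|\operatorname{Im}(\sum_i \zeta_i^2)^{1/2}| \leq \|\operatorname{Im}\zeta\|$. On $\R^{d-1}$ it is real, even and rapidly decreasing. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hormander} it is the Fourier transform of a real function $h \in C_c^\infty(\R^{d-1})$. The image of $h\,dy$ under $y \mapsto \langle \omega,y\rangle$ has Fourier transform $\hat g$, and hence density $g$.
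\end{proof}

For small $\eta>0$ let $\varepsilon=\exp(-1/\eta)$. We obtain $C_\eta$ from $\B$ by replacing the boundary near the north pole $e=(0,\dots,0,1)$ by the graph of
\[ y \mapsto \sqrt{1-\|y\|^2}+\varepsilon h(y/\eta). \]
The boundary of $C_\eta$ converges to the sphere in $C^\infty$ as $\eta \to 0$. So $C_\eta$ is a smooth convex body for small $\eta$. Moreover, $|C_\eta|=|\B|$. From now on $\mu=\mu_{C_\eta}$, and we write
\[ \mu=\mu_\B+\gamma\nu, \qquad \gamma:=\varepsilon\eta^{d-1}/|\B|, \qquad \widetilde H:=H/\gamma. \]
The signed measure $\nu$ is absolutely continuous and supported in a ball $U$ of radius $c\eta$ about $e$, where $c$ depends only on $h$. Under the map $(y,z_d) \mapsto y/\eta$, the measures $\nu$ and $|\nu|$ are sent to $h\,dy$ and $|h|\,dy$. In particular, $\nu$ has total mass zero and bounded total variation.

\begin{lemma}\label{lem:profile}
The following statements hold as $\eta \to 0$.
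\begin{enumerate}
\item[(a)] For $j \in \{2,4\}$ we have $\int \widetilde H^j d\mu=O(\eta)$, uniformly over all affinely independent roots in $C_\eta$.
\item[(b)] Fix affinely independent roots in the interior of $\B$ with $e \notin L$, and let $\theta(x) \in (-\pi,\pi]$ be the angle from $e$ to $x$ around $L$. There are constants $a \neq 0$ and $b,T>0$, depending on the roots, such that $f$ is supported in $[-T,T]$ and, uniformly in $x \notin L$,
\[ \widetilde H(x)=\begin{cases} a f\bigl(\theta(x)/(b\eta)\bigr)+o(1) & \text{if } |\theta(x)| \leq Tb\eta, \\ O(\eta) & \text{otherwise.}\end{cases} \]
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\nu$ has mass zero and is supported in $U$, the moments of $\mu$ and $\mu_\B$ of order at most two differ by $O(\gamma\eta)$. The same then holds for the coefficients of $Q$ and $Q_0$, so $W-W_0=O(\gamma\eta)$ on $C_\eta$. With Lemma \ref{lem:vanish} we get, uniformly in $o$ and $x$,
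\begin{equation}\label{eq:H}
\widetilde H(x)=\int s(x,z)W_0(z)\,d\nu(z)+O(\eta).
\end{equation}

(a) Let $\delta=\dist(e,L)$, so that $\delta=O(1)$. If $\delta<2c\eta$, then $W_0=O(\eta^2)$ on $U$ by \eqref{eq:V}. In this case $\widetilde H=O(\eta)$ everywhere and the claim follows.

Let $\delta \geq 2c\eta$. By \eqref{eq:V}, the function $W_0$ has size $O(\delta^2)$ and oscillation $O(\delta\eta)$ on $U$. Let $\Omega$ be the union of the half-hyperplanes bounded by $L$ which meet $U$. This wedge has angle $O(\eta/\delta)$, and hence $\mu(\Omega)=O(\eta/\delta)$. For $x \in \Omega$, equation \eqref{eq:H} gives $\widetilde H(x)=O(\delta^2+\eta)=O(\delta)$. For $x \notin \Omega$, the essential oscillation of $s(x,\cdot)$ on $U$ is at most $\mu(\Omega)$. That of $s(x,\cdot)W_0$ is therefore $O(\delta\eta)$. As $\nu$ has mass zero, we obtain
\begin{equation}\label{eq:outside}
\widetilde H(x)=O(\eta) \qquad (x \notin \Omega).
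\end{equation}
Altogether $\int \widetilde H^j d\mu=O(\delta^{j}\eta/\delta+\eta^j)=O(\eta)$.

(b) Constants may now depend on the roots. The function $\theta$ is smooth near $e$. The kernel of its differential at $e$ is parallel to the hyperplane through $L$ and $e$. This hyperplane contains an interior point of $\B$, so it is not tangent to $\B$. Hence there are $b>0$ and a unit vector $\omega \in \R^{d-1}$ such that
\[ \theta(y,z_d)=b\langle \omega,y\rangle+O(\eta^2) \]
on the support of $\nu$. Here we used that $z_d=1+O(\eta^2)$ on this support. By Lemma \ref{lem:radon},
\begin{equation}\label{eq:cdf}
\nu\{z \mid \theta(z)<b\eta\tau\}=f(\tau)+o(1) \qquad \text{uniformly in } \tau.
\end{equation}
Choose $T$ so large that $[-T,T]$ contains the support of $f$ and that $|\theta| \leq Tb\eta$ on $\Omega \setminus L$ for small $\eta$. The second case of the claim then follows from \eqref{eq:outside}.

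If $|\theta(x)| \leq Tb\eta$ and $z \in U$, the wedge from $x$ to $z$ has measure $O(\eta)$ when $\theta(z)>\theta(x)$ and measure $1-O(\eta)$ when $\theta(z)<\theta(x)$. Moreover, on $U$ the function $W_0$ tends uniformly to
\[ a:=-2(d+2)\beta_0 V_0(e)\bigl(1-\langle o_1,e\rangle\bigr), \]
where $V_0$ is the polynomial $V$ of the ball. We have $a \neq 0$, since $e \notin L$ and $\|o_1\|<1$. The first case now follows from \eqref{eq:H} and \eqref{eq:cdf}.
\end{proof}

\begin{lemma}\label{lem:traces}
Let $r \geq 2$. The functions $(\gamma^{14}\eta^4)^{-r}\pi_r(o)$ are essentially bounded on $C_\eta^{d-1}$, uniformly for small $\eta$. For almost every $o \in \B^{d-1}$ they converge to $\kappa(o)^r t_r(f)$, where $\kappa(o)>0$ does not depend on $r$.
\end{lemma}
\begin{proof}
Consider the measures $\sigma_j=\eta^{-1}\widetilde H^j\mu$ for $j \in \{2,4\}$. Insert \eqref{eq:K} into \eqref{eq:F} and write out the integrals $M_\pm$. This expresses $(\gamma^{14}\eta^4)^{-r}\pi_r(o)$ as the measure, under $\sigma_2^r \otimes \sigma_4^{3r}$, of a set defined by the signs $\chi(o,\cdot,\cdot)$. The bound thus follows from Lemma \ref{lem:profile} (a).

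Now fix roots as in Lemma \ref{lem:profile} (b), which covers almost every $o$. The $\sigma_j$-mass outside the wedge $|\theta| \leq Tb\eta$ tends to zero. Inside this wedge, $\chi(o,x,y)$ is the sign of $\theta(y)-\theta(x)$.

The density of $\theta$ under $\mu$ at a given angle is the integral of $\dist(\cdot,L)/|\B|$ over the section of $C_\eta$ by the corresponding half-hyperplane. It tends to a number $w>0$ when $\eta$ and the angle tend to zero. So the image of $\sigma_j$ under $x \mapsto \theta(x)/(b\eta)$ converges in total variation to $bwa^jf(\tau)^j d\tau$. Comparing \eqref{eq:K} with the definition of $\Gamma_f$ gives the claim with $\kappa(o)=a^{14}(bw)^4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:undecidable}}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
We take $F_\Phi$ from \eqref{eq:F}. It is computable and linear in $\Phi$. After adding unused points, its size depends only on $d$ and $m$. Property (a) follows from Lemma \ref{lem:vanish}.

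For every $\mu \in \M$ and all roots, $K$ is bounded and symmetric. It defines a self-adjoint Hilbert--Schmidt operator on $L^2(\mu)$, whose real eigenvalues $\lambda_1,\lambda_2,\dots$ satisfy $\pi_r(o)=\sum_i\lambda_i^r$ for $r \geq 2$. The integrand of $F_\Phi$ is therefore $\lim_{n}\Phi(\lambda_1,\dots,\lambda_n)$. This proves (b).

For (c), Lemma \ref{lem:spectrum} provides an odd $f \in C_c^\infty(\R)$ with $\Phi(t_2(f),t_3(f),\dots)<0$. By homogeneity, Lemma \ref{lem:traces} and dominated convergence,
\[ \lim_{\eta \to 0}\,(\gamma^{14}\eta^4)^{-m}F_\Phi(C_\eta)=\int \kappa(o)^m\, \Phi(t_2(f),t_3(f),\dots)\, d\mu_\B^{d-1}(o)<0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
Let $\Phi$ be an instance of the problem in Remark \ref{rem:DS}. We may assume that its degree is positive. Since $\Phi$ involves only even power sums, it is either nonnegative or negative at a vector with positive entries. So exactly one of the cases (b) and (c) of Proposition \ref{prop:transfer} applies, and no algorithm can tell which.

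It remains to replace the pattern $\varphi$ of $F_\Phi$ by an event. Compute integers $A,n>0$ and $A'$ such that $A\varphi+A'$ takes values in $\{0,\dots,n\}$. Draw new independent points $o_1,\dots,o_{d-1},y_0,\dots,y_n$. Turn around the axis spanned by the $o_i$, starting at $y_0$, and let $J$ be the position of $y_1$ among $y_1,\dots,y_n$. Then $J$ is determined by orientations, and by symmetry it is uniform on $\{1,\dots,n\}$. The event $J \leq A\varphi+A'$ thus has probability $(AF_\Phi(\mu)+A')/n$ for every $\mu \in \M$. Since $F_\Phi(\B)=0$, this completes the reduction.
\end{proof}

\section{Optimal constants and complete systems of inequalities}\label{sec:constants}
A real number $\alpha$ is \emph{upper semicomputable} if $\{c \in \Q \mid c>\alpha\}$ is recursively enumerable. This class contains all computable reals, and also numbers which no algorithm approximates to arbitrary prescribed accuracy.

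\begin{theorem}\label{thm:constants}
For every $d \geq 2$ there is $k=k(d)$ such that the following conditions on $\alpha \in \R$ are equivalent.
\begin{enumerate}
\item $\alpha$ is upper semicomputable.
\item There are Sylvester functionals $F,G$ of size $k$, with $G \geq 0$ on convex bodies, such that $\alpha$ is the largest $c$ for which $F(C) \geq cG(C)$ holds for all convex bodies $C \subset \R^d$.
\end{enumerate}
In (2) one can moreover achieve $G \geq 0$ and $F \geq \alpha G$ on all of $\M$.
\end{theorem}

We first prove the corresponding statement in $\Lambda$. As in \cite[Section 2]{DebusSchabert}, integers are represented by the multiplicities of finitely many labels among the entries of a vector, and a penalty term controls the rounding error. For $n \geq 2$ and $1 \leq j \leq n$ let
\[ R(t):=\prod_{i=1}^{n+2}(t-i), \qquad \ell_j(t):=\frac{t^2}{(j+2)^2}\prod_{\substack{1 \leq i \leq n+2\\ i \neq j+2}}\frac{t-i}{j+2-i}. \]
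For a real vector $u$ put
\[ S_j(u):=\sum_i\ell_j(u_i), \qquad S:=(S_1,\dots,S_n), \qquad Z(u):=\Bigl(\sum_i u_i^2\Bigr)\Bigl(\sum_i u_i^2R(u_i)^2\Bigr). \]
Then $S_j$ and $Z$ lie in $\Lambda$. If all entries of $u$ belong to $\{1,\dots,n+2\}$, then $Z(u)=0$ and $S_j(u)$ counts the entries equal to $j+2$. The following is a variant of \cite[Lemma 2.3]{DebusSchabert}.

\begin{lemma}\label{lem:rounding}
For every $P \in \R[Y_1,\dots,Y_n]$ of degree at most $q$ there is a positive integer $A$ with the following property. For every real vector $u$ there is $N \in \N_0^n$ such that, at $u$,
\[ |P(S)-P(N)| \leq 1+AZ\,(1+\|S\|^2+Z)^q. \]
\end{lemma}
\begin{proof}
Consider the quotient $\dist(\ell_j(t),\N_0)/(t^2|R(t)|)$. It is bounded near $0$, since $t^2$ divides $\ell_j$. It is bounded near each of the simple roots of $R$, since $\ell_j$ takes the value $0$ or $1$ there. It is bounded at infinity by a comparison of degrees. So it is bounded by a constant $c_1$. Let $N_j$ be the sum over $i$ of an element of $\N_0$ nearest to $\ell_j(u_i)$. By the Cauchy--Schwarz inequality,
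\[ |S_j-N_j| \leq c_1\sum_i u_i^2|R(u_i)| \leq c_1\sqrt Z. \]
On the segment from $S$ to $N$ we therefore have $\|\nabla P\|^2 \leq c_2(1+\|S\|^2+Z)^q$, with $c_2$ independent of $u$. Hence $|P(S)-P(N)|^2 \leq AZ(1+\|S\|^2+Z)^q$ for a suitable $A$. It remains to use $t \leq 1+t^2$.
\end{proof}

\begin{proposition}\label{prop:alpha}
There is $m>0$ such that for every upper semicomputable $\alpha$ there are homogeneous $\Phi,\Psi \in \Lambda$ of degree $m$ with the following properties.
\begin{enumerate}
\item[(a)] $\Psi(\lambda) \geq 0$ and $\Phi(\lambda) \geq \alpha\Psi(\lambda)$ for every real vector $\lambda$.
\item[(b)] For each $c>\alpha$ there is a vector $\lambda$ with positive entries and $\Phi(\lambda)<c\Psi(\lambda)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Adding an integer multiple of $\Psi$ to $\Phi$ shifts $\alpha$ by that integer, so we may assume $\alpha>0$.

Every recursively enumerable set is Diophantine by the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich}. Apply this to a universal recursively enumerable subset of $\N_0^3$ and specialize the index. We obtain $P \in \Z[Y_1,\dots,Y_n]$, with $n$ and a bound on $\deg P$ independent of $\alpha$, such that for $N_1,N_2 \in \N_0$
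\[ N_1>\alpha(1+N_2^2) \iff P(N)=0 \text{ for some } N_3,\dots,N_n \in \N_0. \]
Put $g=1+Y_2^2$ and $f=Y_1+\lceil\alpha\rceil gP^2$. Then $f \geq \alpha g$ on $\N_0^n$, as one sees by distinguishing the cases $P(N)=0$ and $P(N)^2 \geq 1$. We apply Lemma \ref{lem:rounding} to $f-\alpha g$, with $q$ independent of $\alpha$, and define
\[ \widetilde\Phi:=f(S)+1+AZ(1+\|S\|^2+Z)^q, \qquad \widetilde\Psi:=g(S). \]
These elements of $\Lambda$ satisfy $\widetilde\Psi \geq 1$ and $\widetilde\Phi \geq \alpha\widetilde\Psi$ at every real vector. Their degrees are at most some $D \geq 1$ which is independent of $\alpha$.

Let $\Phi$ and $\Psi$ arise from $\widetilde\Phi$ and $\widetilde\Psi$ by substituting $(2p_3/p_4)^rp_r$ for each $p_r$ and multiplying by $p_4^D$. A monomial of degree $j \leq D$ is thereby multiplied by $(2p_3)^jp_4^{D-j}$. So $\Phi$ and $\Psi$ lie in $\Lambda$ and are homogeneous of degree $m=4D$. For $\lambda \neq 0$ we have
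\[ \Phi(\lambda)=p_4(\lambda)^D\widetilde\Phi(u), \qquad \Psi(\lambda)=p_4(\lambda)^D\widetilde\Psi(u), \qquad u=\frac{2p_3(\lambda)}{p_4(\lambda)}\lambda, \]
and both vanish at $\lambda=0$. This proves (a).

For (b), take any $N_2 \in \N_0$, let $N_1=\lfloor\alpha(1+N_2^2)\rfloor+1$ and extend this pair to a zero $N \in \N_0^n$ of $P$. Let $\lambda$ have $N_j$ entries equal to $j+2$ for each $j$, and $\sum_j j(j+2)^3N_j$ entries equal to $1$. Then $p_4(\lambda)-2p_3(\lambda)=\sum_i\lambda_i^3(\lambda_i-2)=0$, so $u=\lambda$. Moreover, $S(\lambda)=N$ and $Z(\lambda)=0$. Thus
\[ \frac{\Phi(\lambda)}{\Psi(\lambda)}=\frac{N_1+1}{1+N_2^2} \leq \alpha+\frac{2}{1+N_2^2}, \]
which is smaller than $c$ for large $N_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constants}]
Assume (1). Take $\Phi$ and $\Psi$ from Proposition \ref{prop:alpha} and put $F=F_\Phi$ and $G=F_\Psi$. Their size $k$ depends only on $d$. By Proposition \ref{prop:transfer} (b), on $\M$ we have $G \geq 0$ and $F \geq cG$ for all rational $c \leq \alpha$, hence also for $c=\alpha$. By Proposition \ref{prop:transfer} (c), the inequality $F \geq cG$ fails on some convex body for each rational $c>\alpha$. This proves (2) and the last assertion.

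Assume (2). A rational $c$ exceeds $\alpha$ if and only if $F(C)-cG(C)<0$ for some convex body $C$. Sylvester functionals are continuous in total variation, so we may take $C$ to be a polytope with rational vertices. For such a polytope, $F(C)-cG(C)$ is a rational combination of volumes of bounded semialgebraic sets defined over $\Q$. These sets are Jordan measurable. Their volumes can be computed to any accuracy by counting the cubes of a fine grid which they contain or meet, using Tarski's decision procedure \cite{Tarski}. A search over all $c$, all $C$ and all accuracies enumerates the rationals $c>\alpha$.
\end{proof}

\begin{corollary}\label{cor:family}
There are fixed Sylvester functionals $F,G$ of size $k(d)$ such that
\[ \{c \in \Q \mid F \geq cG \text{ on all convex bodies}\}=\{c \in \Q \mid F \geq cG \text{ on } \M\}, \]
and this set is not recursively enumerable.
\end{corollary}
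\begin{proof}
Let $E \subset \N_0$ be recursively enumerable and undecidable, and apply Theorem \ref{thm:constants} to $\alpha=-\sum_{j \in E}4^{-j}$. Both sets equal $\{c \in \Q \mid c \leq \alpha\}$. If this set were recursively enumerable, we could approximate $\alpha$ from both sides and so decide $E$.
\end{proof}

Let $F_1,\dots,F_l$ be the probabilities of the finitely many events of size $k(d)$. A finite complete system of polynomial inequalities would be a semialgebraic description of the \emph{diagram}
\[ \mathcal{D}:=\{(F_1(C),\dots,F_l(C)) \mid C \subset \R^d \text{ a convex body}\}. \]

\begin{corollary}\label{cor:diagram}
Neither $\mathcal{D}$ nor its closure is semialgebraic, even if arbitrary real coefficients are allowed.
\end{corollary}
\begin{proof}
Otherwise the closure is semialgebraic and defined over a finitely generated subfield of $\R$. Every functional of size $k(d)$ is a rational linear form on $\mathcal{D}$. By quantifier elimination, each constant in Theorem \ref{thm:constants} is then algebraic over this subfield. However, the numbers $\exp(\sqrt p)$ with $p$ prime are computable, and they are algebraically independent by the Lindemann--Weierstrass theorem.
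\end{proof}

\section{Order types and Hilbert's 17th problem}\label{sec:ordertypes}
Two finite subsets of $\R^d$ in general position have the same \emph{order type} if some bijection between them preserves all orientations. The \emph{density} $p(\omega,P)$ of a $k$-point order type $\omega$ in such a set $P$ is the proportion of its $k$-subsets which have type $\omega$. For a pattern $\varphi$ of size $k$, let $\varphi(P)$ be its average over all $k$-tuples of distinct points of $P$. The functions $P \mapsto \varphi(P)$ are exactly the rational combinations $\sum_\omega c_\omega p(\omega,P)$. We say that $\varphi \geq 0$ holds \emph{asymptotically} if $\varphi(P) \geq -o(1)$ as the number of points of $P$ tends to infinity. These are the inequalities valid for all limits of order types in the sense of \cite{Goaoc}. We recall their standard relation to measures.

\begin{lemma}\label{lem:finite}
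Let $F$ be the functional of a pattern $\varphi$ of size $k$, where real values are allowed.
\begin{enumerate}
\item[(a)] $F \geq 0$ on $\M$ if and only if $\varphi \geq 0$ holds asymptotically.
\item[(b)] $F=0$ on $\M$ if and only if $\varphi(P)=0$ for all $k$-point sets $P$ in general position.
\end{enumerate}
\end{lemma}
\begin{proof}
For a sample $P$ of $n \geq k$ points from $\mu$, the expectation of $\varphi(P)$ is $F(\mu)$. This gives both ``if'' parts.

Conversely, let $P$ consist of $n$ points in general position. Let $\mu_1,\dots,\mu_n$ be uniform on balls around these points, so small that all transversals have the same orientations as $P$. Then $F(\frac1n\sum_i\mu_i)=\varphi(P)+O(1/n)$, which proves (a). For $n=k$, the expression $F(\sum_i t_i\mu_i)$ is a form of degree $k$ in the weights $t_i$, and the coefficient of $t_1\cdots t_k$ is $k!\,\varphi(P)$. This proves (b).
\end{proof}

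The flag algebra method \cite{Goaoc,Razborov} proves inequalities by adding up functionals of the form
\[ \int \psi(y)R(y)^2\,d\mu^j(y), \]
where $\psi$ is an event and $R$ is a rooted functional with a real-valued pattern. We call a finite sum of such terms a \emph{sum of squares}. The analog of Artin's solution of Hilbert's 17th problem would say that every $F \geq 0$ on $\M$ has a \emph{multiplier}, that is, a sum of squares $X \neq 0$ such that $XF$ is a sum of squares.

\begin{theorem}\label{thm:ordertypes}
Let $d \geq 2$ and $k=k(d)$.
\begin{enumerate}
\item[(a)] No algorithm decides whether a linear inequality with rational coefficients between the densities of $k$-point order types in $\R^d$ holds asymptotically.
\item[(b)] Some Sylvester functional of size $k$ is nonnegative on $\M$ and has no multiplier of any size.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Corollary \ref{cor:family} and Lemma \ref{lem:finite} (a).

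For (b), we first check that a functional $F$ with a multiplier $X$ is nonnegative. Let $\mu \in \M$, choose $\mu' \in \M$ with $X(\mu')>0$ and put $\mu_t=(1-t)\mu+t\mu'$. Then $X(\mu_t)$ is a nonzero polynomial in $t$, so it is positive for all but finitely many $t \in [0,1]$. For these $t$ we have $F(\mu_t) \geq 0$. By continuity $F(\mu) \geq 0$.

Next, the existence of a multiplier is semidecidable. Fix bounds on the number and the size of the squares in $X$ and $XF$. By Lemma \ref{lem:finite} (b), the required identity and the condition $X \neq 0$ are finitely many polynomial conditions on the entries of the tables. Tarski's procedure \cite{Tarski} lists the order types of the relevant size and decides whether these conditions have a real solution. We then let the bounds increase.

Now take $F$ and $G$ from Corollary \ref{cor:family}. The rationals $c$ for which $F-cG$ has a multiplier form a recursively enumerable subset of $\{c \in \Q \mid F \geq cG \text{ on } \M\}$. The latter set is not recursively enumerable, so the inclusion is strict.
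\end{proof}

\end{document}
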